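\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dvf}{d\mathrm{vol}_{f}}

\begin{document}

\title[A heat kernel barrier for solutions at infinity]{A heat kernel barrier for the
$f$-Laplacian and the decay of solutions of PDE's at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The purpose of this note is to give a direct proof of a theorem of Bessa, Pigola and
Setti: on a stochastically complete and Feller weighted manifold, bounded positive
solutions of $\Delta_{f}u\geq\Lambda(u)$ outside a compact set tend to zero at infinity.
The proof compares $u$ with one explicit function. It needs only the basic properties
of the heat kernel and the derivative test at a maximum point.
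\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This note is concerned with bounded solutions of the inequality
$\Delta_{f}u\geq\Lambda(u)$ on the complement of a compact subset of a weighted manifold.
The central result of G.P.~Bessa, S.~Pigola and A.G.~Setti on this problem,
\cite[Theorem 3]{BPS}, states that such solutions decay at infinity if the manifold is both
stochastically complete and Feller. Their applications to immersed ends, conformal
deformations and compact support properties are based on it.

The known proof goes through an auxiliary elliptic problem and has four steps.
First, a growth condition on $\Lambda$ reduces the inequality to
$\Delta_{f}u\geq\lambda u$. Second, the minimal solution $h$ of an exterior Dirichlet problem for
$\Delta_{f}h=\lambda h$ is constructed by exhaustion. Third, the Liouville
characterization of stochastic completeness, \cite[Theorem 6.2]{Gr-BAMS}, is applied to a
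nonsmooth truncation to bound $u$ by a multiple of $h$. Fourth, $h$ decays by
R.~Azencott's characterization of the Feller property, \cite{Az}, \cite{PS}.
Most of the work lies in the two characterizations, each of which is obtained from a
Laplace transform of the heat semigroup and further comparison arguments.
Comparison with $h$ is also the method of R.K.~Wojciechowski on graphs, \cite{Wo}, and of
D.~Bianchi, Pigola and Setti for the $p$-Laplacian, \cite{BiPS}.

We shall see that all four steps can be dispensed with. Since both assumptions concern
the heat kernel, we keep the time variable and compare the stationary function $u$ with
a time dependent barrier on a compact cylinder. At the final time the barrier is the sum
of a small constant and two terms. One tends to zero by the definition of stochastic
completeness, the other by the definition of the Feller property. The growth condition
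on $\Lambda$ is never used, and the implications of the two characterizations which are
needed in \cite{BPS} come out as special cases.

The separate pieces of the barrier are classical. The heat lost through the boundary of a
large domain is the usual tool for proving uniqueness of bounded solutions of the heat
equation; see \cite{Gr-BAMS}. Barriers with a term linear in time appear in the work of
J.~Dodziuk, \cite{Do}, and comparison with a function of time which reaches zero is the
standard way to prove extinction under strong absorption. The inner boundary is handled by
a large multiple of a positive solution, as in the proof of Azencott's theorem given in
\cite{PS}. Our contribution is to combine these pieces so that they apply to the
semilinear exterior problem directly.

\section{Notation}

Let $(M,\langle\,,\rangle)$ be a connected, noncompact Riemannian manifold without boundary,
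possibly geodesically incomplete, and let $f\in C^{\infty}(M)$. We write $M_{f}$ for $M$
with the measure $\dvf=e^{-f}d\mathrm{vol}$, and
\[
\Delta_{f}u=\Delta u-\langle\nabla f,\nabla u\rangle
\]
for its $f$-Laplacian. The heat equation is $\partial_{t}v=\Delta_{f}v$, and
$x\to\infty$ means that $x$ leaves every compact set. Solutions of differential inequalities
are of class $C^{2}$, except in Remark \ref{rem_weak}, which covers weak solutions.

\section{Stochastic completeness and the Feller property}

We recall the construction of the minimal heat kernel $p_{f}$, which is valid on every
weighted manifold; see \cite{Do} and, for the weighted setting, \cite{Gr-weighted},
\cite{Gr-book}. Let $D_{n}\nearrow M$ be an exhaustion by relatively compact domains with
smooth boundary. The Dirichlet heat kernel $p_{n}(x,y,t)$ of $D_{n}$ is smooth and
non-negative on $\overline{D}_{n}\times\overline{D}_{n}\times(0,+\infty)$, solves the heat
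equation in $(x,t)$, vanishes for $x\in\partial D_{n}$, and has integral at most $1$ in $y$.
The kernels $p_{n}$ increase to $p_{f}$, which is smooth and positive on
$M\times M\times(0,+\infty)$ and solves the heat equation in $(x,t)$.

The manifold $M_{f}$ is \emph{stochastically complete} if
$\int_{M}p_{f}(x,y,t)\,\dvf(y)=1$ for all $x$ and $t>0$. The functions
\[
E_{n}(x,t)=1-\int_{D_{n}}p_{n}(x,y,t)\,\dvf(y)
\]
are non-negative solutions of the heat equation on $\overline{D}_{n}\times(0,+\infty)$,
equal to $1$ for $x\in\partial D_{n}$. By monotone convergence, stochastic completeness
says that
\begin{equation}\label{SC}
E_{n}(x,t)\to0\quad\text{as }n\to+\infty,\text{ for each fixed }(x,t).
\end{equation}

The manifold $M_{f}$ is \emph{Feller} if integration against $p_{f}(x,\cdot,t)$ preserves,
for each $t>0$, the space of continuous functions vanishing at infinity. Given a nonempty
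open set $U\subset\subset M$, the function
\[
H(x,t)=\int_{U}p_{f}(x,y,t)\,\dvf(y)
\]
is a smooth positive solution of the heat equation on $M\times(0,+\infty)$. The indicator of
$U$ lies below a compactly supported continuous function, so the Feller property gives
\begin{equation}\label{F}
H(x,t)\to0\quad\text{as }x\to\infty,\text{ for each fixed }t>0.
\end{equation}

\section{Solutions of PDE's at infinity}

We can now prove the decay theorem.

\begin{theorem}\label{th_main}
Let $M_{f}$ be stochastically complete and Feller, let $\Omega\subset\subset M$, and let
$\Lambda:[0,+\infty)\to[0,+\infty)$ satisfy
\begin{equation}\label{Lambda}
\inf_{[a,b]}\Lambda>0\quad\text{whenever }0<a<b<+\infty.
\end{equation}
If $u\geq0$ is bounded and
\begin{equation}\label{ineq}
\Delta_{f}u\geq\Lambda(u)\quad\text{on }M\setminus\overline{\Omega},
\end{equation}
then $u(x)\to0$ as $x\to\infty$.
\end{theorem}

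\begin{proof}
In the definition of $H$, take $U\supset\overline{\Omega}$. Fix $A>\sup u$ and
$0<\varepsilon<A$. Choose $c>0$ with $\Lambda\geq2c$ on $[\varepsilon,A]$, and set
$T=1+A/c$. Since $H$ is positive and continuous, there is $C>0$ such that $CH\geq A$ on
$\overline{U}\times[1,T]$. For any $n$ with $\overline{U}\subset D_{n}$, we claim that
\[
u(x)\leq w(x,t):=\varepsilon+c\,(T-t)+C\,H(x,t)+A\,E_{n}(x,t)
\]
on the compact set $(\overline{D}_{n}\setminus U)\times[1,T]$.

Otherwise, $u-w$ has a positive maximum at some point $(x_{0},t_{0})$ of this set.
The four summands of $w$ are non-negative. The second is equal to $A$ for $t=1$, the third
is at least $A$ on $\partial U$, and the fourth is equal to $A$ on $\partial D_{n}$.
Since $u<A$, we must have $t_{0}>1$ and $x_{0}\in D_{n}\setminus\overline{U}$. Hence
$\partial_{t}w\leq0$ and $\Delta_{f}u\leq\Delta_{f}w$ at $(x_{0},t_{0})$. Moreover,
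$u(x_{0})>w(x_{0},t_{0})\geq\varepsilon$. As $H$ and $E_{n}$ solve the heat equation,
at this point we get
\begin{equation}\label{chain}
2c\leq\Lambda(u)\leq\Delta_{f}u\leq\Delta_{f}w=c+\partial_{t}w\leq c.
\end{equation}
This contradiction proves the claim.

Now put $t=T$ and let $n\to+\infty$. Since $C$ and $T$ do not depend on $n$,
\eqref{SC} yields
\begin{equation}\label{estimate}
u(x)\leq\varepsilon+C\,H(x,T)\quad\text{on }M\setminus U.
\end{equation}
By \eqref{F}, $\limsup_{x\to\infty}u(x)\leq\varepsilon$, and $\varepsilon$ is arbitrarily small.
\end{proof}

This contains the original statement, and in particular its linear case
$\Lambda(s)=\lambda s$, $\lambda>0$, which is \cite[Theorem 2]{BPS}.

\begin{corollary}[{\cite[Theorem 3]{BPS}}]\label{cor_BPS}
Let $M_{f}$ be stochastically complete and Feller, and let $\Omega\subset\subset M$. Suppose that
$\Lambda:[0,+\infty)\to[0,+\infty)$ is continuous or non-decreasing, and that
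\[
\text{\rm(a) }\Lambda(0)=0;\quad
\text{\rm(b) }\Lambda(s)>0\text{ for }s>0;\quad
\text{\rm(c) }\liminf_{s\to0+}\frac{\Lambda(s)}{s^{\xi}}>0,
\]
for some $\xi\in[0,1]$. Then bounded positive solutions of $\Delta_{f}u\geq\Lambda(u)$ on
$M\setminus\Omega$ tend to zero at infinity.
\end{corollary}

\begin{proof}
In both cases $\Lambda$ attains its infimum on $[a,b]$, so (b) implies \eqref{Lambda}.
\end{proof}

\begin{remark}\label{rem_weak}
Theorem \ref{th_main} also holds for weak solutions $u\in C^{0}\cap W^{1,2}_{loc}$, hence for
the $C^{1}$ and locally Lipschitz solutions which occur elsewhere in \cite{BPS}. Only
\eqref{chain} has to be modified. We still have $u(x_{0})>\varepsilon$ and
$\Delta_{f}w(x_{0},t_{0})\leq c$. By continuity, on a small ball centered at $x_{0}$ we have
$u>\varepsilon$ and $\Delta_{f}w(\cdot,t_{0})\leq3c/2$, so that $z=u-w(\cdot,t_{0})$ satisfies
$\Delta_{f}z\geq c/2$ weakly. By the strong maximum principle, \cite[Theorem 8.19]{GT}, a
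continuous $W^{1,2}$ solution of $\Delta_{f}z\geq0$ on a ball which attains its maximum at
an interior point is constant. This contradicts $\Delta_{f}z\geq c/2$.
\end{remark}

\begin{remark}
Conditions (a) and (c) play no role, so that, for instance, $\Lambda(s)=s^{\sigma}$ is allowed
for every $\sigma>0$. For solutions defined on all of $M$, it is known that the growth of
$\Lambda$ at zero is irrelevant; see \cite{PRS}, \cite{GIMP}. Note also that the constants
in \eqref{estimate} depend on $u$ only through $A$. The decay is therefore uniform among
solutions of \eqref{ineq} with a common upper bound.
\end{remark}

\section{Applications to the elliptic criteria}

To conclude, we recover the two implications on which the proof in \cite{BPS} rests.

\begin{corollary}
Let $M_{f}$ be stochastically complete and let $\lambda>0$.
\begin{enumerate}
\item[(i)] Every bounded solution $u\geq0$ of $\Delta_{f}u\geq\lambda u$ on $M$ vanishes
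identically.
\item[(ii)] If $M_{f}$ is also Feller and $\Omega\subset\subset M$ is a smooth domain, then the
minimal positive solution of $\Delta_{f}h=\lambda h$ on $M\setminus\overline{\Omega}$ with
$h=1$ on $\partial\Omega$ tends to zero at infinity.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i) there is no inner boundary. The argument of Theorem \ref{th_main}, carried out on
$\overline{D}_{n}\times[1,T]$ without the term $CH$, gives $u\leq\varepsilon$ for every small
$\varepsilon>0$. In case (ii) we have $0<h\leq1$ by construction, see \cite{PS}, and
Theorem \ref{th_main} applies to $h$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Az} R. Azencott, \emph{Behavior of diffusion semi-groups at infinity.}
Bull. Soc. Math. France \textbf{102} (1974), 193--240.

\bibitem{BPS} G.P. Bessa, S. Pigola, A.G. Setti, \emph{Spectral and stochastic properties of the
$f$-Laplacian, solutions of PDEs at infinity and geometric applications.}
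Rev. Mat. Iberoam. \textbf{29} (2013), 579--610. Theorem numbers refer to arXiv:1107.1172.

\bibitem{BiPS} D. Bianchi, S. Pigola, A.G. Setti, \emph{Qualitative properties of bounded
subsolutions of nonlinear PDEs.} arXiv:2001.05756.

\bibitem{Do} J. Dodziuk, \emph{Maximum principle for parabolic inequalities and the heat flow on
open manifolds.} Indiana Univ. Math. J. \textbf{32} (1983), 703--716.

\bibitem{GT} D. Gilbarg, N.S. Trudinger, \emph{Elliptic partial differential equations of second
order.} Second edition, Springer, Berlin, 1983.

\bibitem{Gr-BAMS} A. Grigor'yan, \emph{Analytic and geometric background of recurrence and
non-explosion of the Brownian motion on Riemannian manifolds.}
Bull. Amer. Math. Soc. \textbf{36} (1999), 135--249.

\bibitem{Gr-weighted} A. Grigor'yan, \emph{Heat kernels on weighted manifolds and applications.}
Contemp. Math. \textbf{398} (2006), 93--191.

\bibitem{Gr-book} A. Grigor'yan, \emph{Heat kernel and analysis on manifolds.}
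AMS/IP Studies in Advanced Mathematics \textbf{47}, 2009.

\bibitem{GIMP} G. Grillo, K. Ishige, M. Muratori, F. Punzo, \emph{A general nonlinear
characterization of stochastic incompleteness.} arXiv:2301.07942.

\bibitem{PRS} S. Pigola, M. Rigoli, A.G. Setti, \emph{Maximum principles on Riemannian manifolds
and applications.} Mem. Amer. Math. Soc. \textbf{174} (2005), no. 822.

\bibitem{PS} S. Pigola, A.G. Setti, \emph{The Feller property on Riemannian manifolds.}
J. Funct. Anal. \textbf{262} (2012), 2481--2515.

\bibitem{Wo} R.K. Wojciechowski, \emph{The Feller property for graphs.}
Trans. Amer. Math. Soc. \textbf{369} (2017), 4415--4431.

\end{thebibliography}

\end{document}
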